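\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{itheorem}{Theorem}

\newcommand{\EFO}{\textup{EF1\textsubscript{outer}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\R}{\mathbb{R}}

\title{Fair Division of Graphs: An Envy-Free Gy\H{o}ri--Lov\'asz Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
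We consider the division of the vertices of a graph among agents who must each receive a connected bundle. An allocation is \EFO{} if any envy disappears after the deletion of one vertex that does not disconnect the envied bundle. For four or more agents with different valuations, the only general condition known to guarantee such an allocation is the existence of a Hamiltonian path.

We prove that every $n$-connected graph admits an \EFO{} allocation for $n$ agents with arbitrary monotone valuations. The connectivity bound is optimal for every $n\ge2$. The same result holds for chores, and both are cases of one theorem on valuations of constant sign, which also contains the Gy\H{o}ri--Lov\'asz partition theorem without terminals. The proof is topological. We show that a Sperner-type lemma holds on the fractional partitions whose sharing pattern is a pseudoforest, and we round these partitions with the help of a fictitious agent.
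\end{abstract}

\section{Introduction}

Indivisible goods can always be divided so that no agent envies another by more than one good~\cite{Lipton,Budish}. This guarantee, called EF1, can be lost when the goods are the vertices of a graph and bundles have to be connected, as is natural for plots of land or for offices~\cite{Bouveret}. Bil\`o et al.~\cite{Bilo} asked which graphs retain it. They worked with the notion \EFO, in which the deleted good must leave the envied bundle connected, and they answered the question completely for two agents.

Much less is known for more agents. Igarashi~\cite{Igarashi} proved that a traceable graph, that is, a graph with a Hamiltonian path, guarantees \EFO{} for any number of agents with monotone valuations. Chen and Zwicker~\cite{ChenZwicker} described a range of obstructions, and noted that from four agents on, positive results were limited to traceable graphs and a few very small graphs. Recently, Bousquet, Connor, Totschnig and Zeitoun~\cite{BCTZ} found an infinite family of non-traceable graphs, the double suns, that guarantee \EFO{} for any number of agents sharing a common valuation. Their graphs are very close to being traceable, and they ask for techniques that handle different valuations.

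\subsection{Our Contributions}

The cutsets of~\cite{ChenZwicker} and the bad sets of~\cite{BCTZ} block fair divisions by exploiting a separator of the graph. Our main result is that a small separator is \emph{necessary} for a negative instance, whatever the valuations are.

\begin{itheorem}[Informal version of Corollary~\ref{cor:main}]
Every $n$-connected graph admits an \EFO{} allocation for $n$ agents with arbitrary monotone valuations.
\end{itheorem}

The statement is optimal in two respects. Exact envy-freeness fails already on complete graphs, and for every $n\ge2$ some $(n-1)$-connected graph has no EF1 allocation for $n$ agents (Proposition~\ref{prop:tight}). In the terminology of~\cite{ChenZwicker}, the spectrum of a graph of connectivity $\kappa$ starts with at least $\kappa$ entries ``yes'', and this cannot be improved.

The graphs covered by the theorem may be very far from traceable. For instance, the graph of any $n$-dimensional convex polytope is $n$-connected~\cite{Balinski}, so it guarantees \EFO{} for $n$ agents. Already for $n=3$, there are such graphs on $m$ vertices whose paths all have length $O(m^{\log_3 2})$~\cite{MoonMoser}.

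Our proof uses the sign of the valuations and does not need their monotonicity. It therefore gives more.

\begin{itheorem}[Informal version of Theorem~\ref{thm:main}]
Consider $n$ agents on an $n$-connected graph, with valuations that are all non-negative or all non-positive. There is a connected allocation in which any envy disappears after deleting at most one outer vertex from each of the two bundles involved. In particular, chores admit an \EFO{} allocation.
\end{itheorem}

The known proofs for paths rely on the linear order of the items: the cuts form a simplex, and every bundle has at most two disputed vertices. Neither property survives in a general graph. We replace the simplex by a complex of fractional partitions in which a bundle may have many disputed vertices, but in which the total number of them is controlled. We then show that a solution can be kept away from the places where it could not be rounded. Section~\ref{sec:overview} describes these two steps.

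\subsection{Related Work}

Gy\H{o}ri~\cite{Gyori} and Lov\'asz~\cite{Lovasz} proved that an $n$-connected graph can be partitioned into $n$ connected parts of prescribed sizes, each containing a prescribed terminal. Weighted versions appear in~\cite{CKLRSV,CCI}, and a polynomial-time algorithm was given recently in~\cite{HJKM}. These results measure all parts with a single weight function, so they do not control envy between agents who disagree. Our complex of fractional partitions is in the spirit of the arborescence complex of Lov\'asz~\cite{Lovasz}.

For three agents, Bei et al.~\cite{Bei} determined which trees and which complete bipartite graphs guarantee EF1, and Igarashi and Zwicker~\cite{IgarashiZwicker} obtained \EFO{} on all subdivisions of the so-called lips graph. On paths, the existence of \EFO{} allocations of chores is due to Bil\`o, Loebl and Vinci~\cite{BLV} and, independently, to Sun and Li~\cite{SunLi}. The relaxation with one deletion in each bundle, for valuations of constant sign, was studied on paths in~\cite{BLV}.

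We borrow several tools. The use of Sperner's lemma for envy-freeness goes back to Simmons and Su~\cite{Su}, and the averaging of the agents' choices to Gale~\cite{Gale}. Virtual values that lie between the value of a bundle and its value after one deletion come from~\cite{Bilo,Igarashi}. Divisions into $n$ pieces for $n+1$ agents were studied by Meunier and Su~\cite{MeunierSu}. The induction in Section~\ref{sec:induction} is a homological form of the ``bad simplex'' argument; see~\cite{HatcherVogtmann}.

\subsection{Paper Outline}

Section~\ref{sec:prelim} contains definitions and standard facts. In Section~\ref{sec:main} we state the main theorem, derive its consequences and outline its proof. Section~\ref{sec:complex} introduces the complex of sparse cells and proves a Sperner-type lemma for it. Section~\ref{sec:rounding} turns this lemma into a fair allocation.

\section{Preliminaries}\label{sec:prelim}

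Let $G=(V,E)$ be a finite graph and let $[n]=\{1,\dots,n\}$ be the set of agents. For $S\subseteq V$, we write $N(S)$ for the set of vertices outside $S$ that have a neighbor in $S$, and $N[S]=S\cup N(S)$. The graph is \emph{$n$-connected} if $|V|>n$ and it stays connected after the deletion of any set of fewer than $n$ vertices.

A set of vertices is \emph{connected} if it is empty or induces a connected subgraph, and $\cC$ is the family of these sets. An \emph{allocation} is a partition $(A_1,\dots,A_n)$ of $V$ into connected sets, called \emph{bundles}. A \emph{valuation} is a function $v\colon\cC\to\R$ with $v(\emptyset)=0$. It is \emph{monotone} if it is non-decreasing for inclusion, and it is a \emph{chore valuation} if it is non-increasing. A \emph{trim} of $A\in\cC$ is a connected set obtained from $A$ by deleting at most one vertex.

\begin{definition}[\cite{Bilo,SunLi}]
Let agent $i$ have valuation $v_i$ and receive $A_i$. For monotone valuations, the allocation is \EFO{} if, for all $i,j$, some trim $A'$ of $A_j$ satisfies $v_i(A_i)\ge v_i(A')$. For chore valuations, it is \EFO{} if, for all $i,j$, some trim $A'$ of $A_i$ satisfies $v_i(A')\ge v_i(A_j)$.
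\end{definition}

\paragraph{Homology.}
All coefficients are in $\mathbb{F}_2$. A family $\cA$ of subsets of a finite set is \emph{convex} if every set lying between two members of $\cA$ is in $\cA$. A convex family spans a chain complex: the boundary of $S\in\cA$ is the sum of the members of $\cA$ obtained by deleting one element of $S$. The degree of $S$ is $|S|$ unless we specify a shift, and $H_d(\cA)$ is the homology in degree $d$. We call $\cA$ \emph{acyclic} if all these groups vanish. We use four standard facts.

\begin{enumerate}[label=(H\arabic*)]
\item\label{H1} If $\cA'\subseteq\cA$ is closed under taking subsets within $\cA$, then the sequence $H_{d+1}(\cA\setminus\cA')\to H_d(\cA')\to H_d(\cA)\to H_d(\cA\setminus\cA')$ is exact.
\item\label{H2} If an order-preserving map from $\cA$ to a poset has $H_d=0$ on each of its fibers, then $H_d(\cA)=0$. This follows from~\ref{H1} by adding the fibers one at a time.
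\item\label{H3} Suppose that $\cA=\{\rho\cup M_1\cup\dots\cup M_k : M_j\in\cM_j\}$, where the $\cM_j$ are convex families whose ground sets are disjoint from each other and from $\rho$. Then the complex of $\cA$ is the tensor product of those of the $\cM_j$, shifted by the degree of $\rho$. By the K\"unneth formula, $\cA$ is acyclic if some $\cM_j$ is. Moreover, if $r$ of the $\cM_j$ have $H_0=0$, then $\cA$ has no homology in degrees below $\deg\rho+r$.
\item\label{H4} The family of all subsets of a non-empty set is acyclic. If $H_0(\cM)\ne0$, then $\cM$ contains $\emptyset$ and contains no singleton.
\end{enumerate}

\paragraph{Sparse and dense sets.}
We view a set $\sigma\subseteq V\times[k]$ as a bipartite graph with sides $V$ and $[k]$. It is \emph{sparse} if none of its subgraphs has more edges than nodes, that is, if it is a pseudoforest. The sparse sets are the independent sets of the bicircular matroid~\cite{Matthews}. In this matroid, the rank of an edge set is the number of nodes that it covers minus the number of its components that are trees.

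We call a set \emph{dense} if it is a (possibly empty) union of circuits of this matroid. We write $K(\sigma)$ for the union of the circuits contained in $\sigma$. The map $\sigma\mapsto K(\sigma)$ preserves inclusion, and $\sigma$ is sparse exactly when $K(\sigma)=\emptyset$.

\begin{lemma}\label{lem:dense}
Let $K$ be dense, let $Y\subseteq V$ and $J\subseteq[k]$ be the nodes that it covers, and let $\nu(K)=|K|-|Y|-|J|$.
\begin{enumerate}[label=(\alph*)]
\item Every node of $Y\cup J$ has degree at least $2$ in $K$.
\item If $K'\supsetneq K$ is dense, then $\nu(K')\ge\nu(K)+1$.
\item If $K(\sigma)=K$, then $\sigma\cap(Y\times J)=K$.
\end{enumerate}
\end{lemma}

\begin{proof}
A circuit is a minimal graph with more edges than nodes, so it has no node of degree one. This gives~(a). Hence no component of $K$ is a tree, $K$ has rank $|Y|+|J|$, and $\nu(K)$ is its nullity. An element of $K'\setminus K$ lies in a circuit of $K'$, so deleting it lowers the nullity by one. Since nullity is monotone, (b) follows. Finally, adding to $K$ a new edge of $Y\times J$ does not raise the rank, so this edge lies in a circuit. This gives~(c).
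\end{proof}

\section{Guarantee for $n$-Connected Graphs}\label{sec:main}

We number the bundles of an allocation by \emph{positions} $j\in[n]$. At no cost in the proof, we let the value of a bundle depend on its position as well as on the agent.

\begin{theorem}\label{thm:main}
Let $G$ be an $n$-connected graph, and let $v_{ij}$, for $i,j\in[n]$, be valuations that are all non-negative or all non-positive. There are an allocation $(A_1,\dots,A_n)$ and a permutation $\pi$ of $[n]$ with the following property. For all $i,j\in[n]$, some trim $A'$ of $A_{\pi(i)}$ and some trim $A''$ of $A_j$ satisfy
\[
v_{i\pi(i)}(A')\ \ge\ v_{ij}(A'').
\]
\end{theorem}

\begin{corollary}\label{cor:main}
Every $n$-connected graph admits an \EFO{} allocation for $n$ agents with arbitrary monotone valuations, and for $n$ agents with arbitrary chore valuations.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:main} with $v_{ij}=v_i$ and give $A_{\pi(i)}$ to agent $i$. For monotone valuations we have $v_i(A_{\pi(i)})\ge v_i(A')$. For chore valuations we have $v_i(A'')\ge v_i(A_j)$.
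\end{proof}

\begin{remark}
Theorem~\ref{thm:main} contains the Gy\H{o}ri--Lov\'asz theorem without terminals. Given positive integers $m_1,\dots,m_n$ with sum $|V|$, let $v_{ij}(A)=|A|/m_j$. We obtain $|A_l|/m_l\ge(|A_j|-1)/m_j$ for all $l,j$. This is incompatible with $|A_l|<m_l$ and $|A_j|>m_j$, so $|A_j|=m_j$ for every $j$.
\end{remark}

The following example, a case of the cutset obstruction of~\cite{ChenZwicker}, shows that the connectivity cannot be lowered.

\begin{proposition}\label{prop:tight}
For $n\ge2$, the $(n-1)$-connected graph $K_{n-1,n+1}$ has no \EFO{} allocation for $n$ agents with the common valuation $|A|$, nor with the common valuation $-|A|$.
\end{proposition}

\begin{proof}
The sizes of the bundles would differ by at most one. There are $2n$ vertices, so every bundle would be an edge. But the graph has no perfect matching.
\end{proof}

\subsection{Overview of the Proof}\label{sec:overview}

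Theorem~\ref{thm:main} is trivial for $n=1$. From now on, $n\ge2$ and $G$ is $n$-connected.

We work with fractional allocations, in which some vertices \emph{float} between several bundles. To round such an allocation, we would like to give each bundle a virtual value that is correct up to one deletion for all nearby roundings. This can fail as soon as a bundle has three floating vertices. For example, let the valuation be additive, let the fixed part $B$ be worthless, and let the floating vertices $a,b,c$ be worth $1,2,2$. Every trim of $B\cup\{a\}$ is worth at most $1$, while every trim of $B\cup\{b,c\}$ is worth at least~$2$. We overcome this in two steps.

\begin{enumerate}
\item (Sparsification step) We keep only the fractional allocations whose support is sparse. We prove that they still satisfy a Sperner-type lemma. This is where $n$-connectivity is used.
\item (Rounding step) Sparsity implies that $b$ bundles can be troublesome at once only on faces of dimension at least $2b$. We add a fictitious agent who is attracted by troublesome bundles. A solution with a troublesome bundle would then satisfy more equations than it has unknowns, and a generic perturbation rules this out.
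\end{enumerate}

\section{A Sperner-Type Lemma for Sparse Cells}\label{sec:complex}

Let $1\le k\le n$. We use the labels $1,\dots,k$ for bundles, and an auxiliary label $*$ for a \emph{pool} of unallocated vertices. A \emph{pattern} is a set $\sigma\subseteq V\times([k]\cup\{*\})$ such that every vertex $y$ has a non-empty set of labels $\sigma(y)=\{j:(y,j)\in\sigma\}$. A vertex \emph{floats} if it has at least two labels. The \emph{core} and the \emph{support} of a label $j$ are
\[
B_j(\sigma)=\{y:\sigma(y)=\{j\}\}
\qquad\text{and}\qquad
D_j(\sigma)=\{y:j\in\sigma(y)\}.
\]

\begin{definition}
A pattern $\sigma$ is a \emph{cell} if, for every $j\in[k]$, every set $A$ with $B_j(\sigma)\subseteq A\subseteq D_j(\sigma)$ is connected. A cell is \emph{complete} if $D_*(\sigma)=\emptyset$.
\end{definition}

If $B_j(\sigma)\ne\emptyset$, the condition for $j$ says that $B_j(\sigma)$ is connected and that every other vertex of $D_j(\sigma)$ has a neighbor in it. A pattern contained in a cell is a cell. We realize a cell as the product, over $y\in V$, of the simplices with vertex sets $\sigma(y)$. Its dimension is
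\[
\dim\sigma=\sum_{y\in V}(|\sigma(y)|-1)=|\sigma|-|V|,
\]
and families of cells are always graded by dimension.

Let $X_k$ be the complex formed by the cells that are complete and sparse. Note that $X_1\subseteq\dots\subseteq X_n$. Let $\Sigma_j$ be the complex of the cells with $|D_j(\sigma)|\le1$, and let $\Sigma_{<k}=\Sigma_1\cup\dots\cup\Sigma_{k-1}$. The complexes $\Sigma_j$ play the role of the facets of the simplex in Sperner's lemma. The main work of this section is to prove the following result.

\begin{theorem}\label{thm:acyclic}
For $2\le k\le n$ and $d\le k-2$, we have $H_d(X_k,X_k\cap\Sigma_{<k})=0$.
\end{theorem}

\subsection{Freezing a Dense Set}

Fix $k$ with $2\le k\le n$. Call a cell \emph{large} if it is not in $\Sigma_{<k}$, that is, if $|D_j(\sigma)|\ge2$ for every $j<k$. Let $K\subseteq V\times[k]$ be dense, and let $Y\subseteq V$ and $J\subseteq[k]$ be the nodes that it covers. Put
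\[
\bar J=[k]\setminus J
\qquad\text{and}\qquad
d_0=|K|-|Y|=|J|+\nu(K).
\]
We define two convex families:
\begin{itemize}
\item $\cP(K)$ consists of the large cells $\sigma$ with $\sigma\cap(Y\times J)=K$ and $D_*(\sigma)\cap N[Y]=\emptyset$;
\item $\cU(K)$ consists of the complete cells in $\cP(K)$.
\end{itemize}
In all these cells the vertices of $Y$ float, by Lemma~\ref{lem:dense}(a), and they contribute at least $d_0$ to the dimension. We will use the following count several times: if a set $Q$ of floating vertices contributes $e$ to the dimension, then $|Q|\le e$ and the vertices of $Q$ carry at most $2e$ labels in total.

The first lemma expresses that, when a pool is available, many bundles can move independently of each other.

\begin{lemma}\label{lem:partial}
We have $H_d(\cP(K))=0$ for $d\le d_0+|\bar J|-2$.
\end{lemma}

\begin{proof}
Map $\sigma\in\cP(K)$ to the set $\tau$ obtained by deleting from $\sigma$ all pairs in $V\times\{*\}$ and in $Y\times\bar J$. This map preserves inclusion, so by~\ref{H2} it suffices to consider a non-empty fiber. Let $\rho$ be the pattern obtained from $\tau$ by giving the label $*$ to the vertices that have no label. Let $Q$ be the set of vertices outside $Y$ that float in $\rho$, and let $e$ be their contribution to the dimension. Then $\dim\rho=d_0+e$.

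Suppose first that some $y\in Q$ lies outside $N[Y]$. Adding or deleting $(y,*)$ changes no core and no support of a label in $[k]$. The fiber is thus closed under these two operations, and it is acyclic by~\ref{H3} and~\ref{H4}.

Assume now that $Q\subseteq N[Y]$. A cell of the fiber is obtained from $\rho$ by adding, for each $j\in[k]$, a set $M_j$ of pairs of the following two kinds:
\begin{itemize}
\item pairs $(z,*)$ with $z\in B_j(\rho)\setminus N[Y]$;
\item if $j\in\bar J$, pairs $(w,j)$ with $w\in Y$.
\end{itemize}
The core and the support of $j$ depend only on $M_j$. So the fiber has the form described in~\ref{H3}, where $\cM_j$ is the family of admissible sets $M_j$.

At most $e$ labels appear on two or more vertices of $Q$. Hence at least $|\bar J|-1-e$ labels $j\in\bar J\setminus\{k\}$ appear on at most one vertex of $Q$. We claim that $H_0(\cM_j)=0$ for each of them. By~\ref{H4}, we may assume that $\emptyset\in\cM_j$, and we have to find a singleton in $\cM_j$. Write $B=B_j(\rho)$ and $D=D_j(\rho)$. We have $|D|\ge2$. Since $j\notin J$, the set $D\setminus B$ is contained in $Q$, so it has at most one vertex. In particular, $B$ is non-empty.

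\smallskip
\noindent\textbf{Case 1.} Some $w\in Y$ has a neighbor in $B$. Then $\{(w,j)\}\in\cM_j$.

\smallskip
\noindent\textbf{Case 2.} The set $B$ is disjoint from $N[Y]$. It suffices to find $z\in B$ such that all sets between $B\setminus\{z\}$ and $D$ are connected, because then $\{(z,*)\}\in\cM_j$. If $B=\{z\}$, then $D$ is an edge and all its subsets are connected. Otherwise, take a spanning tree of $G[B]$. Root it at a neighbor of the vertex of $D\setminus B$ if there is such a vertex, and arbitrarily if not. Any leaf $z$ other than the root has the required property.

\smallskip
This proves the claim. By~\ref{H3}, the fiber has no homology in degrees below $(d_0+e)+(|\bar J|-1-e)=d_0+|\bar J|-1$.
\end{proof}

The second lemma shows that the pool does not affect homology in low degrees.

\begin{lemma}\label{lem:pool}
We have $H_d(\cP(K)\setminus\cU(K))=0$ for $d\le d_0+k-1$.
\end{lemma}

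\begin{proof}
Map a cell $\sigma$ to the pair $(D,\tau)$, where $D=D_*(\sigma)\ne\emptyset$ and $\tau$ is the restriction of $\sigma$ to $V\setminus D$. Order these pairs lexicographically, first by inclusion of $D$ and then by inclusion of $\tau$. The map is order-preserving, so again we may consider a single fiber. We assume that it is not acyclic.

Let $\rho=\tau\cup(D\times\{*\})$. The cells of the fiber are obtained from $\rho$ by adding each label $j\in[k]$ to a subset of $D$. This changes no core $B_j$ with $j\in[k]$, so the subsets are constrained independently of each other. The fiber thus has the form described in~\ref{H3}, where we view each $\cM_j$ as a family of subsets of $D$. Let $T$ be the set of labels $j\in[k]$ with $H_0(\cM_j)=0$. Let $Q$ be the set of vertices outside $Y$ that float in $\rho$, and let $e$ be their contribution to the dimension. Since $\dim\rho\ge d_0+e$, it is enough to prove that
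\begin{equation}\label{eq:count}
e+|T|\ \ge\ k.
\end{equation}

Consider a vertex $y\in N(D)$. It is not in $Y$, because $D$ avoids $N[Y]$. So either $y\in Q$, or $y\in B_j(\rho)$ for some $j\in[k]$. In the second case, $\cM_j$ consists of all subsets of the non-empty set $D\cap N(B_j(\rho))$, except that $\emptyset$ is excluded when $j<k$ and $|D_j(\rho)|=1$. Since $\cM_j$ is not acyclic, this exception must occur. We have shown that
\begin{equation}\label{eq:neighbors}
\text{every $y\in N(D)\setminus Q$ satisfies $D_j(\rho)=\{y\}$ for some $j\in T$.}
\end{equation}

\noindent\textbf{Case 1.} $N[D]\ne V$. Then $N(D)$ separates $G$, so $|N(D)|\ge n\ge k$. By~\eqref{eq:neighbors}, $|N(D)|\le|Q|+|T|\le e+|T|$, and~\eqref{eq:count} follows.

\smallskip
\noindent\textbf{Case 2.} $N[D]=V$. Let $j\in[k]\setminus T$. By~\eqref{eq:neighbors}, we have $D_j(\rho)\subseteq Q$. By~\ref{H4}, $\cM_j$ contains $\emptyset$ and no singleton. If $j<k$, the first property gives $|D_j(\rho)|\ge2$. If $j=k$, the second property gives $D_k(\rho)\ne\emptyset$, since otherwise any single vertex of $D$ could receive the label $k$. Counting the labels on $Q$, we obtain $2(k-|T|)-1\le2e$. As all the quantities are integers, \eqref{eq:count} follows.
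\end{proof}

Since $d_0+|\bar J|=k+\nu(K)$ and $|\bar J|\le k$, the two lemmas and~\ref{H1} give
\begin{equation}\label{eq:U}
H_d(\cU(K))=0\qquad\text{for }d\le k-2+\nu(K).
\end{equation}

\subsection{Removing the Dense Sets}\label{sec:induction}

\begin{proof}[Proof of Theorem~\ref{thm:acyclic}]
For a dense set $K$, let $\cW(K)$ be the family of large complete cells $\sigma$ with $K(\sigma)=K$. We prove that
\begin{equation}\label{eq:W}
H_d(\cW(K))=0\qquad\text{for }d\le k-2+\nu(K),
\end{equation}
by downward induction on $|K|$. The complex of $\cW(\emptyset)$ is the cellular chain complex of the pair $(X_k,X_k\cap\Sigma_{<k})$, so the case $K=\emptyset$ is the theorem.

By Lemma~\ref{lem:dense}(c), we have $\cW(K)\subseteq\cU(K)$. Consider the order-preserving map $\sigma\mapsto K(\sigma)$ on $\cU(K)$. Each of its values is a dense set $K'\supseteq K$ with $K'\cap(Y\times J)=K$. The fiber over such a set $K'$ is the whole of $\cW(K')$. Indeed, if $\sigma\in\cW(K')$, then Lemma~\ref{lem:dense}(c) applied to $K'$ gives $\sigma\cap(Y\times J)=K'\cap(Y\times J)=K$, so $\sigma\in\cU(K)$.

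Let $d\le k-2+\nu(K)$. For $K'\supsetneq K$, Lemma~\ref{lem:dense}(b) gives $d+1\le k-2+\nu(K')$, so $H_{d+1}(\cW(K'))=0$ by induction. By~\ref{H2}, $H_{d+1}(\cU(K)\setminus\cW(K))=0$. The family $\cW(K)$ is closed under taking subsets within $\cU(K)$, so~\ref{H1} and~\eqref{eq:U} give~\eqref{eq:W}.
\end{proof}

\subsection{Existence of a Zero}

From now on, $X$ denotes the $(n-1)$-skeleton of $X_n$, viewed as a compact topological space.

\begin{lemma}\label{lem:sperner}
Let $g\colon X\to\R^n$ be continuous, with $\sum_jg_j=0$. Assume that $g_j<0$ on $X\cap\Sigma_j$ for every $j$. Then $g$ has a zero.
\end{lemma}

\begin{proof}
Suppose not, and let $f_j=g_j^+/\sum_lg_l^+$, where $t^+=\max(t,0)$. Let $\Delta_k$ be the convex hull of the first $k$ unit vectors. Then $f$ maps $X$ continuously into $\partial\Delta_n$, and $f_j=0$ on $\Sigma_j$. Since $X_k\subseteq\Sigma_j$ for $j>k$, the map $f$ sends $X\cap X_k$ into $\Delta_k$.

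We construct, for $k=1,\dots,n$, a $(k-1)$-chain $z_k$ of $X_k$ with boundary in $\Sigma_1\cup\dots\cup\Sigma_k$ such that $f_*[z_k]\ne0$ in $H_{k-1}(\Delta_k,\partial\Delta_k)$. For $k=1$, take the cell $V\times\{1\}$.

Let $k\ge2$. The chain $z_{k-1}$ is a $(k-2)$-cycle of the pair $(X_k,X_k\cap\Sigma_{<k})$. By Theorem~\ref{thm:acyclic}, there is a chain $z_k$ of $X_k$ such that $\partial z_k-z_{k-1}$ lies in $\Sigma_{<k}$. As $z_{k-1}$ lies in $\Sigma_k$, the boundary of $z_k$ is as required. Let $\Lambda$ be the union of the facets of $\Delta_k$ other than $\Delta_{k-1}$. The boundary map
\[
H_{k-1}(\Delta_k,\partial\Delta_k)\longrightarrow H_{k-2}(\partial\Delta_k,\Lambda)\cong H_{k-2}(\Delta_{k-1},\partial\Delta_{k-1})
\]
sends $f_*[z_k]$ to $f_*[z_{k-1}]$, which is not zero. So $f_*[z_k]\ne0$.

For $k=n$, this contradicts the fact that $f$ takes its values in $\partial\Delta_n$.
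\end{proof}

\section{Rounding with a Fictitious Agent}\label{sec:rounding}

A point of $X$ is a non-negative matrix $x=(x_{yj})_{y\in V,\,j\in[n]}$ whose rows sum to $1$ and whose non-zero entries form a cell of $X$. Its $0/1$ points are allocations.

\subsection{Tiles}

Let $s_j(x)=\sum_yx_{yj}$ be the fractional size of bundle $j$. Cut all cells of $X$ by the hyperplanes on which some $s_j$ takes an integer value. We call the resulting polytopes, together with their faces, \emph{tiles}. They form a polyhedral subdivision of $X$. A tile is defined by integer bounds on the entries, the row sums and the column sums of $x$. By total unimodularity, its vertices are $0/1$ points, and hence allocations.

\begin{definition}
A position $j$ is \emph{good} on a tile $F$ if $|A_j\setminus A'_j|\le1$ for all vertices $A,A'$ of $F$. Otherwise it is \emph{bad} on $F$.
\end{definition}

A position that is good on $F$ is good on all faces of $F$. The next lemma is the reason for working with sparse cells.

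\begin{lemma}\label{lem:dimension}
If $b$ positions are bad on a tile $F$, then $\dim F\ge2b$.
\end{lemma}

\begin{proof}
Let $x$ be in the relative interior of $F$, and let $\sigma$ be the cell formed by its non-zero entries. Let $Q$ be the set of floating vertices of $\sigma$, let $\delta_j=|D_j(\sigma)\cap Q|$, and let $S=\{j:\delta_j\ge1\}$. For $j\in S$, let $\chi_j=1$ if $s_j(x)$ is an integer and $\chi_j=0$ otherwise. Near $x$, the tile is defined by $|Q|+\sum_{j\in S}\chi_j$ linear equations on the $\sum_{j\in S}\delta_j$ fractional entries.

Since $\sigma$ is sparse, we have $2|Q|\le\sum_{j\in S}\delta_j\le|Q|+|S|$, and hence $|Q|\le|S|$. Therefore
\[
\dim F\ \ge\ \sum_{j\in S}(\delta_j-\chi_j)-|Q|\ \ge\ \sum_{j\in S}(\delta_j-\chi_j-1).
\]
Each term of the last sum is non-negative, because $\chi_j=1$ forces $\delta_j\ge2$.

Suppose that $j$ is bad, and let $A,A'$ be vertices of $F$ with $|A_j\setminus A'_j|\ge2$. Both bundles lie between $B_j(\sigma)$ and $D_j(\sigma)$, so $j\in S$. Their sizes differ by at most one, and are equal if $\chi_j=1$. Thus $|A'_j\setminus A_j|\ge1+\chi_j$. It follows that $\delta_j\ge3+\chi_j$, so the term of $j$ is at least $2$.
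\end{proof}

\subsection{Virtual Values}

For $A\in\cC$, let $I_{ij}(A)$ be the smallest interval that contains $|v_{ij}(A')|$ for all trims $A'$ of $A$.

Let $j$ be good on $F$, and let $A,A'$ be vertices of $F$. They are vertices of a common cell, so $A_j\cap A'_j$ is connected. It is therefore a trim of both $A_j$ and $A'_j$, and the intervals $I_{ij}(A_j)$ and $I_{ij}(A'_j)$ intersect. Pairwise intersecting intervals have a common point, so we can choose a number $\alpha_{ij}(F)\ge0$ that lies in $I_{ij}(A_j)$ for every vertex $A$ of $F$. Set
\[
a_{ij}(F)=
\begin{cases}
0&\text{if }F\subseteq\Sigma_j,\\
1+\alpha_{ij}(F)&\text{otherwise.}
\end{cases}
\]
If $F\subseteq\Sigma_j$, then $j$ is automatically good on $F$, and $\emptyset$ is a trim of $A_j$ for every vertex $A$ of $F$. So in both cases
\begin{equation}\label{eq:sandwich}
(a_{ij}(F)-1)^+\in I_{ij}(A_j)\qquad\text{for every vertex $A$ of $F$.}
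\end{equation}

We now interpolate on the barycentric subdivision. Every $x\in X$ is, in a unique way, a convex combination with positive coefficients of the barycenters of a chain of tiles $F_0\subsetneq\dots\subsetneq F_q$. We call it the \emph{chain of $x$}; note that $q\le n-1$. Let $t_F(x)$ be the coefficient of $F$, which is $0$ for tiles outside the chain, rescaled so that $\max_Ft_F(x)=1$. These functions are continuous. Define
\[
\mu_j(x)=\max\{t_F(x):\text{$j$ is good on $F$}\}
\qquad\text{and}\qquad
\lambda_j(x)=\min\{1,2^n\mu_j(x)\}.
\]
The \emph{virtual value} of position $j$ for agent $i$ is
\begin{equation}\label{eq:virtual}
u_{ij}=1-\lambda_j+\lambda_j\cdot
\frac{\sum_F(t_F-\mu_j/2)^+\,a_{ij}(F)}{\sum_F(t_F-\mu_j/2)^+},
\end{equation}
where both sums range over the tiles on which $j$ is good. The denominator is positive when $\mu_j>0$, and we set $u_{ij}=1$ when $\mu_j=0$. The fraction is bounded, so $u_{ij}$ is continuous.

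\begin{lemma}\label{lem:virtual}
Let $x\in X$, and let $A$ be a vertex of the smallest tile in its chain.
\begin{enumerate}[label=(\alph*)]
\item If $x\in\Sigma_j$, then $u_{ij}(x)=0$ for all $i$.
\item There is a position $j$ with $u_{ij}(x)\ge1$ for all $i$.
\item If $u_{ij}(x)=0$ for some $i$, then $u_{ij}(x)=0$ for all $i$.
\item If $\mu_j(x)\ge2^{-n}$, then $(u_{ij}(x)-1)^+\in I_{ij}(A_j)$ for all $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) All tiles of the chain lie in $\Sigma_j$, so $\lambda_j=1$ and all terms of the numerator vanish.

(b) Since $|V|>n$, we have $|A_j|\ge2$ for some $j$. Then no tile of the chain lies in $\Sigma_j$, and $u_{ij}(x)$ is an average of numbers that are at least $1$.

(c) We have $u_{ij}(x)=0$ exactly when $\lambda_j=1$ and all tiles of positive weight in~\eqref{eq:virtual} lie in $\Sigma_j$. This condition does not involve $i$.

(d) Here $\lambda_j=1$, so $u_{ij}(x)$ is an average of numbers $a_{ij}(F)$ over tiles that have $A$ as a vertex. The numbers $a$ with $(a-1)^+\in I_{ij}(A_j)$ form an interval, so the claim follows from~\eqref{eq:sandwich}.
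\end{proof}

\subsection{Balanced Points}

Let $c=(c_{ij})\in(1,2)^{n\times n}$ be a matrix, which will serve as a perturbation. At a point $x$, the \emph{score} of position $j$ for agent $i\in[n]$ is $c_{ij}u_{ij}(x)$ if the valuations are non-negative, and $-c_{ij}u_{ij}(x)$ if they are non-positive. We add a fictitious agent $0$, for whom the score of $j$ is $-\mu_j(x)$. The \emph{favorites} of an agent are the positions with the highest score for her.

\begin{definition}
A point $x\in X$ is \emph{balanced} if, for every non-empty set $S$ of positions, at least $|S|+1$ of the agents $0,1,\dots,n$ have a favorite in $S$.
\end{definition}

\begin{lemma}\label{lem:balanced}
For every $c$, there is a balanced point.
\end{lemma}

\begin{proof}
For $0\le i\le n$, let $r_{ij}(x)\ge0$ be the difference between the highest score for agent $i$ and the score of $j$. Fix $\gamma\in(0,1)$, and let $p_i(x)$ be the probability vector on $[n]$ with $p_{ij}(x)$ proportional to $(\gamma-r_{ij}(x))^+$. The functions
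\[
g_j=\sum_{i=0}^np_{ij}-\frac{n+1}{n}
\]
are continuous and have sum zero. Let $x\in\Sigma_j$, and apply Lemma~\ref{lem:virtual}(a) and~(b).
\begin{itemize}
\item If the valuations are non-negative, then $r_{ij}(x)>1$ for all $i\ge1$. Only agent $0$ can put weight on $j$, so $g_j(x)<0$.
\item If the valuations are non-positive, then every agent $i\ge1$ has $r_{ij}(x)=0$ and puts no weight on some other position. So $p_{ij}(x)\ge1/(n-1)$, and $g_j(x)\ge\frac{n}{n-1}-\frac{n+1}{n}>0$.
\end{itemize}
By Lemma~\ref{lem:sperner}, applied to $g$ or to $-g$, the map $g$ has a zero. Now let $\gamma\to0$, along a sequence for which these zeros and their vectors $p_i$ converge. In the limit we obtain a point $x$ and probability vectors $p_0,\dots,p_n$, each supported on the favorites of its agent at $x$, that put total weight $(n+1)/n$ on each position. A non-empty set $S$ of positions receives weight greater than $|S|$, so more than $|S|$ agents contribute to it.
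\end{proof}

We next show that the fictitious agent keeps balanced points away from the bad tiles.

\begin{lemma}\label{lem:generic}
For almost every $c\in(1,2)^{n\times n}$, every balanced point $x$ satisfies $\mu_j(x)\ge2^{-n}$ for all $j$.
\end{lemma}

\begin{proof}
Suppose that $x$ is balanced for $c$, and that $\mu:=\min_j\mu_j(x)<2^{-n}$. We show that $c$ belongs to one of finitely many sets of measure zero, which do not depend on $x$.

We first note that $u_{ij}(x)>0$ whenever $j$ is a favorite of an agent $i\ge1$. For non-negative valuations this follows from Lemma~\ref{lem:virtual}(b). For non-positive valuations, suppose that $u_{ij}(x)=0$. By Lemma~\ref{lem:virtual}(c), the position given by Lemma~\ref{lem:virtual}(b) is then a favorite of no agent in $[n]$, and $x$ is not balanced.

\smallskip
\noindent\textit{Finding a gap in the chain.}
Let $F_0\subsetneq\dots\subsetneq F_q$ be the chain of $x$. Write $t_l=t_{F_l}(x)$ and $m_l=\max\{t_0,\dots,t_{l-1}\}$, with $m_0=0$. Choose $j_0$ with $\mu_{j_0}(x)=\mu$. As $\mu<1$, the position $j_0$ is bad on some tile of the chain. Let $F_{h_0}$ be the first such tile, so that $m_{h_0}=\mu$.

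There is an index $h$ with $h_0\le h\le q$ and $m_h\le t_h/2$. Otherwise we would have $m_{h+1}\le2m_h$ for all these $h$, and thus $1=m_{q+1}\le2^n\mu<1$. Fix such an $h$. Let $L$ be the set of positions that are good on $F_h$, and let $b=n-|L|$. By Lemma~\ref{lem:dimension},
\begin{equation}\label{eq:parameters}
0\ \le\ q-h\ \le\ \dim F_q-\dim F_h\ \le\ n-1-2b.
\end{equation}
In particular, $L$ is not empty.

\smallskip
\noindent\textit{Counting unknowns.}
Let $j\in L$. We have $\mu_j(x)\ge t_h$, and so $t_l\le\mu_j(x)/2$ for all $l<h$. The tiles $F_0,\dots,F_{h-1}$ thus play no role in $\mu_j(x)$ or in~\eqref{eq:virtual}. Once the chain and $h$ are fixed, $u_{ij}(x)$ is therefore given by a fixed locally Lipschitz function $\varphi_{ij}$ of the vector $t=(t_h,\dots,t_q)$. The entries of $t$ are positive and the largest is $1$, so $t$ has $q-h$ free parameters.

\smallskip
\noindent\textit{Counting equations.}
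For $j\in L$ we have $\mu_j(x)\ge t_h>m_h\ge\mu$, so $j$ is not a favorite of agent $0$. Since $x$ is balanced, $j$ is a favorite of two distinct agents in $[n]$. Choosing two such agents for each $j\in L$ gives $2|L|$ distinct pairs $(i,j)$. Let $\theta_i$ be the absolute value of the highest score for agent $i$. Each chosen pair satisfies
\[
c_{ij}=\frac{\theta_i}{\varphi_{ij}(t)}.
\]
Hence $2|L|$ entries of $c$ are a locally Lipschitz function of $(\theta_1,\dots,\theta_n,t)$. By~\eqref{eq:parameters}, the number of parameters is at most
\[
n+(n-1-2b)=2|L|-1.
\]
The image of such a function has measure zero in $\R^{2|L|}$. The function depends only on the chain, on $h$ and on the chosen pairs, and there are finitely many possibilities for these.
\end{proof}

We can now finish the proof of the main theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $M=1+\max_{i,j,A}|v_{ij}(A)|$, so that $0\le u_{ij}\le M$. Choose $\varepsilon\in(0,1)$ such that any two distinct numbers of the form $|v_{ij}(A)|$ differ by more than $\varepsilon M$. Choose $c\in(1,1+\varepsilon)^{n\times n}$ satisfying the conclusion of Lemma~\ref{lem:generic}, and let $x$ be a balanced point given by Lemma~\ref{lem:balanced}.

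For every set $S$ of positions, at least $|S|$ agents in $[n]$ have a favorite in $S$. By Hall's theorem, there is a permutation $\pi$ such that $\pi(i)$ is a favorite of $i$ for every $i\in[n]$. Let $(A_1,\dots,A_n)$ be a vertex of the smallest tile in the chain of $x$. By Lemmas~\ref{lem:generic} and~\ref{lem:virtual}(d), we have $(u_{ij}(x)-1)^+\in I_{ij}(A_j)$ for all $i,j$.

If the valuations are non-negative, then $u_{i\pi(i)}(x)\ge u_{ij}(x)-\varepsilon M$ for all $i,j$, because $\pi(i)$ is a favorite of $i$. It follows that
\[
\max I_{i\pi(i)}(A_{\pi(i)})\ \ge\ \min I_{ij}(A_j)-\varepsilon M.
\]
If they are non-positive, then $u_{i\pi(i)}(x)\le u_{ij}(x)+\varepsilon M$, and so
\[
\min I_{i\pi(i)}(A_{\pi(i)})\ \le\ \max I_{ij}(A_j)+\varepsilon M.
\]
The endpoints of these intervals are attained by trims. By the choice of $\varepsilon$, the term $\varepsilon M$ can therefore be dropped. In both cases we obtain trims $A'$ of $A_{\pi(i)}$ and $A''$ of $A_j$ with $v_{i\pi(i)}(A')\ge v_{ij}(A'')$.
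\end{proof}

\section{Conclusion and Future Work}

We have determined the connectivity that guarantees an \EFO{} allocation for $n$ agents: it is exactly $n$, for goods and for chores, and it does not depend on whether the agents agree. This is not a characterization of the graphs with the guarantee, since traceable graphs have it whatever their connectivity. It does reduce the characterization problem to graphs with a separator of fewer than $n$ vertices. Separators enter our proof only in Case~1 of Lemma~\ref{lem:pool}, which is a natural place to look for a common generalization of our theorem and that of Igarashi~\cite{Igarashi}.

Two further questions remain open. First, the Gy\H{o}ri--Lov\'asz theorem allows one to prescribe a terminal in each part. Our argument does not, because Lemma~\ref{lem:partial} must be free to remove any vertex from a bundle. Can terminals be prescribed in Corollary~\ref{cor:main}? Second, our proof gives no efficient algorithm. It would be interesting to know whether the methods of~\cite{HJKM} can be adapted to agents with different valuations.

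\end{document}
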